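\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\al}{\alpha}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\bC}{\bar{C}_{t}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{maintheorem}{Theorem}

\begin{document}
\title{The splitting principle implies the character isomorphism}
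\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barthel and Stapleton which compares the height $n$ Morava $E$-theory of a good group with the height $t$ Morava $E$-theory of its iterated free loop space. The proof reduces to cyclic groups by means of the splitting principle and one mapping cone. It does not assume the transchromatic character theorem, it uses neither descent nor $K(t)$-local duality, and it applies to all finite groups.
\end{abstract}

\maketitle

\section{Introduction and outline}

Character theory describes the Morava $E$-theory of a finite group by means of cohomology theories of smaller height. Hopkins, Kuhn, and Ravenel \cite{hkr} pass from height $n$ to height $0$. Stapleton \cite{tgcm} passes to any height $t<n$, with coefficients in an algebra $C_t$ over $L=L_{K(t)}E_n$. In order to replace $L$ by $E_t$, Barthel and Stapleton \cite{bs} enlarge $C_t$ to $\bC=L_{K(t)}(C_t\wedge E_t)$; see \cite{ss} for $t=1$. Writing $\Loops$ for the $p$-adic free loop space, they consider the maps
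\[
E_n^*(BG)\longrightarrow \bC^*\otimes_{L^*}L^*(\Loops^{n-t}BG)\longrightarrow \bC^*(\Loops^{n-t}BG)\longleftarrow \bC^*\otimes_{E_t^*}E_t^*(\Loops^{n-t}BG).
\]
The first is Stapleton's character map and the other two are changes of coefficients. The main theorem of \cite{bs} is the following statement for good groups, that is, groups whose Morava $E$-theory is even and free at every height.

\begin{maintheorem}
Let $G$ be a finite group and let $0\le t<n$. The second and third maps above are isomorphisms, and the resulting composite induces an isomorphism
\[
\bC^*\otimes_{E_n^*}E_n^*(BG)\overset{\cong}{\longrightarrow}\bC^*\otimes_{E_t^*}E_t^*(\Loops^{n-t}BG).
\]
\end{maintheorem}

We treat all three maps by one argument. Each extends to a map of cohomology theories on finite $G$-CW complexes. After extension of scalars, each is an isomorphism on orbits with abelian stabilizer, and hence on $X\times F$, where $F$ is the flag manifold of a faithful representation. The splitting principle then makes the map injective for \emph{every} $X$. In particular it is injective for the mapping cone of $X\times F\to X$, and this forces it to be surjective for $X$.

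The proof in \cite{bs} starts from the character theorem of \cite{tgcm}. That theorem is proved, following \cite{hkr}, by resolving $X$ by the spaces $X\times F^m$, recognizing Amitsur complexes, and comparing Bousfield--Kan spectral sequences. The two changes of coefficients then need further arguments: $K(t)$-local duality for Borel constructions, faithful flatness of $C_t$ over $L$, and descent of projective modules. The mapping cone, together with the flatness of $\bC^*$, replaces all of these steps. We also define $C_t$ by inverting determinants, so that the \'etale quotient of the $p$-divisible group need not be constructed. From \cite{tgcm} and \cite{bs} we take only the definitions of the objects in the theorem.

The use of flag manifolds goes back to Quillen \cite{quillen}, and the passage from abelian to cyclic groups is the one in \cite{hkr,tgcm}. Reduction to abelian subgroups has been formalized as abelian descent by Raksit \cite{raksit} and as nilpotence by Mathew, Naumann, and Noel \cite{mnn}. Our mapping cone argument is a form of dimension shifting. Lurie \cite{lurie} proves much more general character isomorphisms, for $\pi$-finite spaces, by developing tempered cohomology; see also \cite{benmoshe,ragimov}. In view of that work we claim no novelty for the removal of the goodness hypothesis. The contribution of this note is the proof.

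Section~\ref{s:comparison} contains the comparison principle, and Section~\ref{s:spectra} sets up the coefficient rings and the character map. The theorem is proved in Section~\ref{s:proof}. Section~\ref{s:good}, on which nothing else depends, recovers the application to centralizers.

\section{A comparison principle}\label{s:comparison}

\subsection{Recollections}
Fix a prime $p$ and a finite group $G$. For a finite $G$-CW complex $X$ and $j\geq 0$, put $X_{hG}=EG\times_GX$ and
\[
\Fix_jX=\coprod_{\al\colon\Z_p^j\to G}X^{\im\al},\qquad g\cdot(\al,x)=(g\al g^{-1},gx).
\]
Thus $\Fix_0X=X$ and $(\Fix_j\ast)_{hG}=\Loops^jBG$. If $Z(\al)$ denotes the centralizer of $\im\al$, then
\begin{equation}\label{e:components}
(\Fix_jX)_{hG}\simeq\coprod_{[\al]}(X^{\im\al})_{hZ(\al)},
\end{equation}
where $[\al]$ runs over conjugacy classes. The functor $\Fix_j$ preserves finite $G$-CW pairs, $G$-homotopies, and pushouts along inclusions of subcomplexes. The following formula therefore defines a cohomology theory on finite $G$-CW pairs.

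\begin{definition}
A \emph{fixed point theory} is a cohomology theory of the form
\[
H^*(X)=N^*\otimes_{R^*}R^*((\Fix_jX)_{hG}),
\]
where $j\ge0$, $R$ is a complex oriented ring spectrum, and $N^*$ is a flat $R^*$-module.
\end{definition}

For a unitary representation $W$, let $\Fl(W)$ be the manifold of ordered decompositions of $W$ into orthogonal lines. Choose a faithful unitary representation $V$ of $G$ and put $F=\Fl(V)$. This is a finite $G$-CW complex \cite{illman}. Its stabilizers act diagonally on $V$, so they are abelian.

We use the splitting principle in its usual form: if $R$ is complex oriented, then pulling back to the flag bundle of a complex vector bundle over any CW complex is injective in $R$-cohomology. This follows by iterating the projective bundle theorem.

\subsection{Reduction to abelian stabilizers}

\begin{lemma}\label{l:split}
For every fixed point theory $H^*$ and every finite $G$-CW complex $X$, the projection induces an injection $H^*(X)\to H^*(X\times F)$.
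\end{lemma}
\begin{proof}
By flatness we may assume that $N^*=R^*$, and by \eqref{e:components} we may treat one $\al$ at a time. Let $T=\im\al$ and $Z=Z(\al)$, and let $V=V_1\oplus\dots\oplus V_m$ be the isotypic decomposition under the abelian group $T$. Each $V_i$ is stable under $Z$, and $T$ acts on it by scalars. Concatenation of flags is therefore a $Z$-map $\prod_i\Fl(V_i)\to F^T$. The composite
\[
\Big(X^T\times\prod_i\Fl(V_i)\Big)_{hZ}\longrightarrow (X^T\times F^T)_{hZ}\longrightarrow (X^T)_{hZ}
\]
is a tower of flag bundles, so it is injective in $R$-cohomology. Hence so is the second map.
\end{proof}

\begin{proposition}\label{p:comparison}
Let $\phi\colon H_1^*\to H_2^*$ be a map of cohomology theories between two fixed point theories. If $\phi$ is an isomorphism on $G/A$ for every abelian subgroup $A$, then it is an isomorphism on every finite $G$-CW complex.
\end{proposition}
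\begin{proof}
The cells of $X\times F$ have abelian stabilizers, so $\phi_{X\times F}$ is an isomorphism by induction over cells. By Lemma~\ref{l:split} the composite
\[
H_1^*(X)\longrightarrow H_1^*(X\times F)\cong H_2^*(X\times F)
\]
is injective. It factors through $\phi_X$. Thus $\phi_X$ is injective for every finite $G$-CW complex $X$.

Now let $Q$ be the mapping cone of $X\times F\to X$, based at the cone point. By Lemma~\ref{l:split} the long exact sequences break up into short exact sequences
\[
\xymatrix{
0\ar[r]&H_1^i(X)\ar[r]\ar[d]_{\phi_X}&H_1^i(X\times F)\ar[r]\ar[d]^{\cong}&\widetilde H_1^{i+1}(Q)\ar[r]\ar[d]&0\\
0\ar[r]&H_2^i(X)\ar[r]&H_2^i(X\times F)\ar[r]&\widetilde H_2^{i+1}(Q)\ar[r]&0.}
\]
The right vertical map is a restriction of $\phi_Q$. Since $Q$ is a finite $G$-CW complex, this map is injective by the first paragraph. The snake lemma shows that $\phi_X$ is surjective.
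\end{proof}

\section{The spectra in the theorem}\label{s:spectra}

\subsection{Recollections}
Let $R$ be a $p$-local even periodic commutative ring spectrum, with a coordinate $x\in R^0(\mathbb{C}P^\infty)$. Let $v_i\in R^0$ be the coefficient of $x^{p^i}$ in the series $[p](x)$, so that $v_0=p$, and let $I_s=(v_0,\dots,v_{s-1})$. We call $R$ \emph{complete of height $s$} if $R^0$ is $I_s$-adically complete and $v_s$ is a unit modulo $I_s$. Neither $I_s$ nor this condition depends on the coordinate.

Fix $0\le t<n$ and put $r=n-t$ and $\Lk=(\Z/p^k)^r$. By $E_0$ we mean periodic rational cohomology. The spectra $E_n$ and $E_t$ are Landweber exact and complete of heights $n$ and $t$. By \cite[Thm.~1.5.4]{hovey}, the spectrum $L=L_{K(t)}E_n$ is even periodic with
\[
L^0=E_n^0[v_t^{-1}]^\wedge_{I_t}.
\]
So $L$ is complete of height $t$, and $L^0$ is Noetherian and flat over $E_n^0$. The following calculation is classical \cite[\S5]{hkr}.

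\begin{lemma}\label{l:abelian}
Let $R$ be complete of height $s$.
\begin{enumerate}
\item If $m=p^km'$ with $p\nmid m'$, then $R^*(B\Z/m)$ is free over $R^*$ on $1,x,\dots,x^{p^{ks}-1}$.
\item If $A$ is a finite abelian group, then $R^*(BA)$ is finite free, and the K\"unneth map $R^*(BA)\otimes_{R^*}R^*(Y)\to R^*(BA\times Y)$ is an isomorphism for every CW complex or pair $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $I_s$, the lowest term of $[m](x)$ is a unit times $x^{p^{ks}}$. By Weierstrass division, every element of $R^0[[x]]$ is uniquely of the form $q(x)\cdot[m](x)+b(x)$ with $b$ a polynomial of degree less than $p^{ks}$. In particular $[m](x)$ is not a zero divisor. It is the Euler class of the circle bundle $B\Z/m\to\mathbb{C}P^\infty$, so the Gysin sequence gives (1).

Whenever $R^*(BA)$ is finite free, both sides of the K\"unneth map are cohomology theories in $Y$ satisfying the wedge axiom, and they agree on a point. So (2) follows from (1) by induction on the number of cyclic factors.
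\end{proof}

\subsection{The character map and the spectrum $C_t$}
We recall the construction of the character map from \cite{tgcm}. Consider the $E_\infty$-ring
\[
D=\colim_k\ L\wedge_{E_n}E_n^{B\Lk},\qquad D^*=\colim_k\ L^*\otimes_{E_n^*}E_n^*(B\Lk).
\]
By Lemma~\ref{l:abelian}, $D^*$ is even and flat over $L^*$. Choose $k$ so large that every $\al\colon\Z_p^r\to G$ factors through $\Lk$, and write $Y=(\Fix_rX)_{hG}$. A Borel construction is the classifying space of an action groupoid. The evaluation map $B\Lk\times Y\to X_{hG}$ is induced by the functor which sends an object $(\al,x)$ to $x$, and a morphism $(\lambda,g)\in\Lk\times G$ with source $(\al,x)$ to $g\al(\lambda)$. It gives a map
\[
E_n^*(X_{hG})\longrightarrow E_n^*(B\Lk\times Y)\cong E_n^*(B\Lk)\otimes_{E_n^*}E_n^*(Y)\longrightarrow D^*\otimes_{L^*}L^*(Y).
\]
This is a multiplicative map of cohomology theories. It is independent of $k$ and natural in the pair $(G,X)$.

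For $G=\Z/p^k$ and $X=\ast$, its $D^0$-linear extension in degree zero is a map
\begin{equation}\label{e:cyclic}
D^0\otimes_{E_n^0}E_n^0(B\Z/p^k)\longrightarrow\prod_{\al\colon\Lk\to\Z/p^k}D^0\otimes_{L^0}L^0(B\Z/p^k).
\end{equation}
By Lemma~\ref{l:abelian} the two sides are free of ranks $p^{kn}$ and $p^{kr}p^{kt}$, which are equal. Let $\delta_k\in D^0$ be the determinant of \eqref{e:cyclic} with respect to some choice of bases.

\begin{definition}
Let $C_t=D[\delta_1^{-1},\delta_2^{-1},\dots]$ and $\bC=L_{K(t)}(C_t\wedge E_t)$. The \emph{character map} is the $C_t^*$-linear extension of the map above,
\[
\chi\colon C_t^*\otimes_{E_n^*}E_n^*(X_{hG})\longrightarrow C_t^*\otimes_{L^*}L^*((\Fix_rX)_{hG}).
\]
\end{definition}

By construction $C_t^*$ is flat over $L^*$, and hence over $E_n^*$.

\begin{remark}\label{r:same}
These are the spectra of \cite{bs}. Indeed, let $\G_{E_n}$ and $\G_L$ be the $p$-divisible groups of $E_n$ and $L$. Over $D^0$ there is a universal homomorphism $\psi\colon(\QZ)^r\to\G_{E_n}$. It sends $\al\in\hom(\Lk,\Z/p^k)$ to the point
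\[
E_n^0(B\Z/p^k)\overset{\al^*}{\longrightarrow}E_n^0(B\Lk)\longrightarrow D^0
\]
of $\G_{E_n}[p^k]$. The ring constructed in \cite[\S2]{tgcm} and used in \cite{bs} is the localization of $D^0$ which is initial among $D^0$-algebras over which
\[
\G_L\oplus(\QZ)^r\longrightarrow\G_{E_n},\qquad (z,\al)\longmapsto z+\psi(\al),
\]
is an isomorphism. For $G=\Z/p^k$, the evaluation map on the component $\al$ is induced by $(\lambda,a)\mapsto a+\al(\lambda)$. So \eqref{e:cyclic} is the map that this homomorphism induces on the coordinate rings of the $p^k$-torsion. The homomorphism is thus an isomorphism over a $D^0$-algebra exactly when all $\delta_k$ are units there, and the two localizations agree.
\end{remark}

\subsection{Flatness of $\bC$}
We need one known fact from commutative algebra; see \cite{yekutieli} for a general treatment.

\begin{lemma}\label{l:completion}
Let $I$ be an ideal in a Noetherian ring $A$, let $P$ be a flat $A$-module, and let $\hat P$ be its $I$-adic completion. Then $\hat P$ is flat, and $\hat P/I^j\hat P=P/I^jP$ for all $j$.
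\end{lemma}
\begin{proof}
For finitely generated $N$, put $T(N)=\lim_j(N/I^jN)\otimes_AP$. Given an exact sequence $0\to N'\to N\to N''\to0$ of such modules, the exact sequences
\[
0\longrightarrow N'/(N'\cap I^jN)\longrightarrow N/I^jN\longrightarrow N''/I^jN''\longrightarrow0
\]
remain exact after tensoring with $P$. They also remain exact in the limit, since the transition maps are onto. By the Artin--Rees lemma the first limit is $T(N')$, so $T$ is exact. The natural map $N\otimes_A\hat P\to T(N)$ is bijective for finite free $N$, and hence, by choosing a presentation, for all finitely generated $N$. Thus $\hat P$ is flat. For the last claim take $N=A/I^j$.
\end{proof}

\begin{proposition}\label{p:flat}
The spectrum $\bC$ is even periodic and complete of height $t$, and $\bC^*$ is flat over both $L^*$ and $E_t^*$.
\end{proposition}
\begin{proof}
Let $M=C_t\wedge E_t$. The spectrum $C_t$ is Landweber exact, being flat over $E_n$. Hence
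\[
M_*=(C_t)_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}(E_t)_*,
\]
which is even. The functor $MU_*MU\otimes_{MU_*}-$ is exact from $(E_t)_*$-modules to $MU_*MU$-comodules, and $(C_t)_*\otimes_{MU_*}-$ is exact on comodules by Landweber's theorem \cite{landweber}. So $M_*$ is flat over $(E_t)_*$. By symmetry it is flat over $(C_t)_*$, and therefore over $L_*$.

If $t=0$, then $M$ is rational and $\bC=M$. If $t>0$, we use \cite[Prop.~7.10]{hs}: for an $E_t$-local spectrum $M$,
\[
L_{K(t)}M\simeq\holim_J\ M\wedge S/J,
\]
where the $S/J$ form a tower of generalized Moore spectra realizing the quotients of $BP_*$ by a cofinal sequence of ideals $J=(p^{a_0},\dots,v_{t-1}^{a_{t-1}})$. Our $M$ is $E_t$-local because it is an $E_t$-module, and Landweber exactness gives $\pi_*(M\wedge S/J)=M_*/J$. This tower is surjective. So in either case $\bC$ is even and
\[
\bC^0=(M_0)^\wedge_{I_t}.
\]
The ideal $I_t$ of $M_0$ is extended both from $L^0$ and from $E_t^0$, since it does not depend on the coordinate. Lemma~\ref{l:completion}, applied over each of these Noetherian rings, gives flatness and completeness. Finally, $\bC$ is periodic and $v_t$ is a unit modulo $I_t$ because $\bC$ is an $E_t$-algebra.
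\end{proof}

\section{From height $n$ to height $t$}\label{s:proof}

For $R=L$ and for $R=E_t$, the ring map $R\to\bC$ induces a multiplicative map
\[
\kappa_R\colon\bC^*\otimes_{R^*}R^*(X_{hG})\longrightarrow\bC^*(X_{hG}).
\]

\begin{theorem}\label{t:main}
For every finite group $G$ and every finite $G$-CW complex $X$, the maps $\chi$, $\kappa_L$, and $\kappa_{E_t}$ are isomorphisms.
\end{theorem}
\begin{proof}
Since $C_t^*$ is flat over $E_n^*$ and $L^*$, and $\bC^*$ is flat over $L^*$ and $E_t^*$, each of the three is a map between fixed point theories. By Proposition~\ref{p:comparison} we may take $X=G/A$ with $A$ abelian.

We have $\Fix_j(G/A)=G\times_A\hom(\Z_p^j,A)$. So the map of pairs $(A,\ast)\to(G,G/A)$ induces equivalences
\[
\hom(\Z_p^j,A)\times BA\simeq(\Fix_j(G/A))_{hG}
\]
for all $j\geq0$. By naturality we may take $G=A$ and $X=\ast$.

The spectra $E_n$, $L$, $E_t$, and $\bC$ all satisfy the hypothesis of Lemma~\ref{l:abelian}, and the three maps are natural and multiplicative. So each map for a product $A'\times A''$ is the tensor product of the corresponding maps for $A'$ and $A''$. We may therefore assume that $A$ is cyclic, of order either $p^k$ or prime to $p$.

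If the order is prime to $p$, each map is the identity of the coefficient ring. Let $A=\Z/p^k$. Then $\chi$ has determinant $\delta_k$, which is a unit in $C_t^0$. For $\kappa_R$, give $\bC$ the coordinate coming from $R$. Both spectra are complete of height $t$, so $\kappa_R$ takes the basis $1,x,\dots,x^{p^{kt}-1}$ of its source to the basis $1,x,\dots,x^{p^{kt}-1}$ of its target.
\end{proof}

Now extend scalars in $\chi$ from $C_t^*$ to $\bC^*$, and apply $\kappa_L$ and $\kappa_{E_t}$ to the finite $G$-CW complex $\Fix_{n-t}X$. With $Y=(\Fix_{n-t}X)_{hG}$ we obtain isomorphisms
\[
\bC^*\otimes_{E_n^*}E_n^*(X_{hG})\overset{\cong}{\longrightarrow}\bC^*\otimes_{L^*}L^*(Y)\overset{\cong}{\longrightarrow}\bC^*(Y)\overset{\cong}{\longleftarrow}\bC^*\otimes_{E_t^*}E_t^*(Y).
\]
The case $X=\ast$ is the theorem of the introduction.

\begin{remark}
The theorem is also stated in \cite{bs} as a pair of equivalences of spectra,
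\[
\bC\wedge_{E_n}E_n^{BG}\longrightarrow\bC^{\Loops^{n-t}BG}\longleftarrow\bC\wedge_{E_t}E_t^{\Loops^{n-t}BG}.
\]
This form follows as well. Since $\bC^*$ is flat over $E_n^*$ and $E_t^*$, these maps induce the isomorphisms above on homotopy groups.
\end{remark}

\section{Good groups}\label{s:good}

For completeness we deduce the two remaining claims that accompany the theorem in \cite{bs}. The arguments follow those of \cite{tgcm,bs}.

\begin{proposition}\label{p:faithful}
The ring $\bC^*$ is faithfully flat over $E_t^*$.
\end{proposition}
\begin{proof}
The ring $E_t^0$ is local with maximal ideal $I_t$. By Proposition~\ref{p:flat} and its proof, it suffices to show that $\bC^0/I_t=\pi_0(C_t\wedge E_t)/I_t$ is nonzero. Choose an algebraically closed field $K$ receiving maps from $L^0/I_t$ and $E_t^0/I_t$. Over $K$, the $p$-divisible group $\G_{E_n}$ is the sum of its connected part $\G_L$ and a copy of $(\QZ)^r$ \cite{demazure}. By Remark~\ref{r:same}, the map $L^0\to K$ extends to $C_t^0$. The formal groups of $C_t$ and $E_t$ both have height $t$ over $K$, so they are isomorphic there \cite{lazard}. An isomorphism is classified by a ring map $\pi_0(C_t\wedge E_t)\to K$, and this map kills $I_t$.
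\end{proof}

\begin{corollary}
If $G$ is good, then so is $Z(\al)$ for every $\al\colon\Z_p^r\to G$.
\end{corollary}
\begin{proof}
We may assume $r\geq1$. Fix $t$, and put $n=t+r$ and $Z=Z(\al)$. By the theorem and \eqref{e:components}, $\bC^*\otimes_{E_t^*}E_t^*(BZ)$ is a summand of an even free $\bC^*$-module. By Proposition~\ref{p:faithful}, $E_t^*(BZ)$ is even and flat. By the splitting principle it embeds in $E_t^*(F_{hZ})$, which is finitely generated by Lemma~\ref{l:abelian} and induction over cells. As $E_t^0$ is Noetherian and local, $E_t^*(BZ)$ is finitely generated and free.
\end{proof}

\end{document}
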